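# Sharp existence theorems for multi-player Dynkin games in continuous time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$-player nonzero-sum Dynkin games in continuous time in which payoffs may depend on the set of players who stop. We determine exactly which order conditions on the payoffs guarantee a Nash equilibrium in stopping times. In particular, the theorem of Hamadène and Hassani holds without their assumption (A4). We then prove that a game has $\varepsilon$-equilibria whenever the constant games obtained by freezing its payoffs have them for all terminal payoffs. This gives an explicit necessary and sufficient condition for pure $\varepsilon$-equilibria. In the Hamadène–Hassani model without any order assumption, it shows that a single sign pattern is the only obstruction to randomized $\varepsilon$-equilibria.

## 1. Introduction

### 1.1 Known results

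In the model of Hamadène and Hassani [4], each of $N$ players chooses a stopping time on a finite horizon. Player $i$ receives $X^i$ if she alone stops first, $Q^i$ if she stops first together with others, and $Y^i$ if somebody stops before her. We call this the *XQY model*. They prove that a Nash equilibrium in stopping times exists if these processes are progressive, are of class (D), and satisfy:

- **(A1)** $X^i$ is càdlàg and has no negative predictable jumps.
- **(A2)** $Y^i$ is right-continuous.
- **(A3)** $X^i\le Q^i\le Y^i$.
- **(A4)** At any stopping time before the horizon, if $Q^i<Y^i$ for some $i$, then $X^j<Y^j$ for all $j$.

This extends the two-player theorem of Hamadène and Zhang [6], which also needs a version of (A4). To my knowledge, it is still the strongest general existence theorem for stochastic Dynkin games with three or more players in continuous time. The other relevant results are as follows.

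- **Two players.** Laraki and Solan [8] prove that randomized $\varepsilon$-equilibria exist for right-continuous payoffs, and pure ones if $Q^i$ lies between $X^i$ and $Y^i$. Guo [3] gives necessary and sufficient conditions for pure equilibria in all subgames of a zero-sum game.
- **More players.** Laraki, Solan and Vieille [9] treat deterministic games with symmetric or cumulative payoffs. They also give a three-player game with constant payoffs and no $\varepsilon$-equilibrium. Hobson and Liu [7] study a specific Markovian family.
- **Discrete time.** Hamadène, Hassani and Morlais [5] obtain pure $\varepsilon$-equilibria when nobody gains by joining a lone stopper. Simon, Solan and Tomkowicz [10] obtain randomized $\varepsilon$-equilibria for three players, and for any number of players if the filtration is conditionally atomless. As they point out, these two statements fail in continuous time.

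### 1.2 The model

There are $N\ge2$ players. A *table* is a real array $a=(a^i(S))$, indexed by players $i$ and nonempty sets $S$ of players. The entry $a^i(S)$ is the payoff of $i$ when $S$ is the set of first stoppers. We write $a^i(j)$ for $a^i(\{j\})$, and $\|\cdot\|$ for the maximum norm.

Let $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le1},P)$ satisfy the usual conditions. Stopping times take values in $[0,1]$, and the value $1$ means never stopping. A deterministic time change covers every horizon $T\in(0,\infty]$.

A *game* consists of an adapted right-continuous process of tables $(r_t)_{0\le t<1}$ and an $\mathcal F_1$-measurable terminal payoff $\xi=(\xi^i)$. We put $r^i_1(S)=\xi^i$. We always assume class (D): the variables $\|r_\sigma\|$, with $\sigma$ a stopping time, are uniformly integrable. For a profile $\tau=(\tau_1,\dots,\tau_N)$ with minimum $\theta$, set
$$g^i(\tau)=r^i_\theta(\{j:\tau_j=\theta\}),\qquad J^i(\tau)=E\,g^i(\tau).$$

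A *pure strategy* is a stopping time. A *randomized strategy* is a map $\tau_i:[0,1]\times\Omega\to[0,1]$ with $\{\tau_i\le t\}\in\mathrm{Borel}\otimes\mathcal F_t$ for all $t$. Its first argument is the player's *lottery*. The lotteries are uniform, mutually independent and independent of $\mathcal F$, and expectations include them.

A profile $\tau$ is an *$\varepsilon$-equilibrium* if $J^i(\sigma,\tau_{-i})\le J^i(\tau)+\varepsilon$ for every $i$ and every stopping time $\sigma$. By Fubini's theorem, this also covers randomized deviations. A *Nash equilibrium* is a $0$-equilibrium.

Write $X^i_t=r^i_t(i)$. A process $U$ is *regular* if $\limsup_n EU_{\sigma_n}\le EU_\sigma$ whenever stopping times $\sigma_n$ increase to $\sigma$. A game is regular if every $X^i$ is. This is the usual hypothesis for the existence of optimal stopping times.

For a set $K$ of tables, a game is *$K$-valued* if almost surely $r_t\in K$ for all $t<1$.

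### 1.3 New results

Given a table $a$, call a nonempty set $S$ of players

- *stable* if $a^i(S)\ge a^i(S\triangle\{i\})$ for every $i$ with $S\ne\{i\}$;
- *safe* if $a^i(S)\ge a^i(i)$ for every $i$;
- *firm* if it is stable and safe.

Stability says that nobody gains by joining or leaving $S$. Safety says that nobody gains by preempting $S$. A *group* is a set of at least two players. The *indifference graph* of $a$ has an arrow $j\to i$ when $i\ne j$ and $a^i(j)=a^i(i)$. Define four sets of tables:

- $\mathcal A$: some group is stable.
- $\mathcal B_1$: some group is firm.
- $\mathcal B_2$: all singletons are firm, and the indifference graph has no directed cycle.
- $\mathcal B=\mathcal B_1\cup\mathcal B_2$.

A set $K$ is *shift-invariant* if it is preserved by adding any constant to all entries of any one player. Every hypothesis that only compares each player's own payoffs at one instant, as (A3) and (A4) do, defines such a set.

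**Theorem 1 (exact equilibria).**

(a) Every regular $\mathcal B$-valued game has a pure Nash equilibrium.

(b) Let $K$ be shift-invariant. Every regular $K$-valued game has a pure Nash equilibrium if and only if $K\subseteq\mathcal A$ or $K\subseteq\mathcal B$.

The case $K\subseteq\mathcal A$ is trivial, since a stable group can stop at time $0$. Apart from that case, $\mathcal B$ is the weakest possible order hypothesis.

**Corollary 2.** In the XQY model of [4], assumptions (A1)–(A3) suffice for a pure Nash equilibrium.

For approximate equilibria, regularity is not needed. Let $\Gamma(a,w)$ be the deterministic game with $r_t=a$ for all $t<1$ and $\xi=w\in\mathbb R^N$. Call $a$ *solvable* if $\Gamma(a,w)$ has a randomized $\varepsilon$-equilibrium for all $w$ and all $\varepsilon>0$. Call it *purely solvable* if these equilibria can be chosen pure.

**Theorem 3 (reduction to constant games).** Let $K$ be any set of tables. Every $K$-valued game has a randomized $\varepsilon$-equilibrium for every $\varepsilon>0$ if and only if every table in $K$ is solvable. The same holds for pure $\varepsilon$-equilibria and purely solvable tables.

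An *XQY table* is given by numbers $(x_i,q_i,y_i)$. Its entry $a^i(S)$ is $x_i$ if $S=\{i\}$, is $q_i$ if $S$ is a group containing $i$, and is $y_i$ if $i\notin S$.

**Theorem 4 (explicit criteria).**

(a) A table $a$ is purely solvable if and only if at least one of the following holds:

- (P1) Some group is stable.
- (P2) All singletons are stable.
- (P3) Some singleton $\{j\}$ is stable, and $\max\{a^j(S),a^j(S\cup\{j\})\}\le a^j(j)$ for some nonempty $S\not\ni j$.

(b) An XQY table fails to be purely solvable if and only if, for some $j$,
$$q_j>\max(x_j,y_j),\qquad q_i<y_i\ \text{ for all }i\neq j.$$
It fails to be solvable if and only if, for some $j$,
$$x_j<y_j<q_j,\qquad q_i<y_i\ \text{ for all }i\ne j,\qquad x_i>y_i\ \text{ for at least two players }i.\tag{$*$}$$

(c) A table $a$ is solvable in each of the following cases:

- (i) $a^i(j)\ge a^i(i)$ for all $i,j$.
- (ii) $a^i(S)=a^i(i)$ whenever $i\in S$.
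- (iii) $N=3$, and $a^i(S)\ge a^i(i)$ whenever $i\in S$.

By Theorems 3 and 4, every right-continuous XQY game that avoids $(*)$ has randomized $\varepsilon$-equilibria. Since $(*)$ needs three players, the case $N=2$ recovers the main theorem of [8]. Condition (P2) gives the continuous-time counterpart of [5]. Case (c)(i) covers wars of attrition with arbitrary payoffs at ties, and (c)(ii) places no restriction on the payoffs of non-stoppers. The condition that applies may change with $(t,\omega)$.

I do not obtain an explicit description of all solvable tables outside the XQY model. The equilibria are not claimed to be subgame perfect.

**Sources of the methods.** The proof of Theorem 1(a) adapts the decreasing best-reply scheme of [4, 6]. The new ingredients are a cut-off at the first firm group and a proof that no tie forms in the limit. The proof of Theorem 3 borrows two ideas from [8, 9]: waiting until some player can be held near her stopping payoff, and treating payoffs as constant on a short interval.

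## 2. Preliminaries

We use the following standard facts about optimal stopping ([1, Appendix I], [2, Chapter 2]). Let $U$ be adapted, right-continuous and of class (D) on $[0,1]$. Its Snell envelope $Z$ is a right-continuous supermartingale such that, for every stopping time $\theta$,
$$Z_\theta=\operatorname*{ess\,sup}_{\sigma\ge\theta}E[U_\sigma\mid\mathcal F_\theta].$$
For $\eta>0$, the stopping time $D=\inf\{t:Z_t\le U_t+\eta\}$ satisfies
$$Z_D\le U_D+\eta,\qquad \sup_\sigma EU_\sigma\le EU_D+\eta.\tag{1}$$
If $U$ is regular, this also holds for $\eta=0$.

The formula for $Z_\theta$ shows that if two reward processes agree on an event $A\in\mathcal F_\theta$, then their envelopes at $\theta$ agree on $A$.

Strategies that are at least $\theta$ can be pasted along a countable $\mathcal F_\theta$-measurable partition, and the result is a strategy. By class (D) and Fubini's theorem, the payoffs $g^i(\tau)$ of all randomized profiles are uniformly integrable. We use Fatou's lemma for uniformly integrable sequences.

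## 3. Exact equilibria

### Proof of Theorem 1(a)

The set $\mathcal B_1$ is closed and contains $r_1$. Hence
$$\zeta=\inf\{t:r_t\in\mathcal B_1\}$$
is a stopping time with $r_\zeta\in\mathcal B_1$, and $r_t\in\mathcal B_2$ for $t<\zeta$. Choose an $\mathcal F_\zeta$-measurable firm group $C$ for $r_\zeta$.

**Step 1: a decreasing sequence of profiles.** Call a pure profile *separated* if all its components are at most $\zeta$, and two components are equal only when both equal $\zeta$. For a separated profile $\tau^n$, define
$$\theta_n=\min_j\tau^n_j,\qquad R^n_i=\min_{j\ne i}\tau^n_j,$$
$$H^{n,i}=\begin{cases}r^i_{R^n_i}(j)&\text{if }R^n_i=\tau^n_j<\zeta,\ j\ne i,\\ r^i_\zeta(C)&\text{if }R^n_i=\zeta,\end{cases}\qquad U^{n,i}_t=X^i_t1_{\{t<R^n_i\}}+H^{n,i}1_{\{t\ge R^n_i\}}.$$
Safety gives $H^{n,i}\ge X^i_{R^n_i}$. Since
$$U^{n,i}_t=X^i_{t\wedge R^n_i}+\big(H^{n,i}-X^i_{R^n_i}\big)1_{\{t\ge R^n_i\}},$$
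the process $U^{n,i}$ is regular. It is right-continuous, and $|U^{n,i}_\sigma|\le\|r_{\sigma\wedge R^n_i}\|$. Let $Z^{n,i}$ be its Snell envelope, and let $D^n_i$ be the first time at which $Z^{n,i}=U^{n,i}$.

We construct separated profiles $\tau^n$ such that
$$Z^{n,i}_{\theta_n}=U^{n,i}_{\theta_n}\quad\text{for all }i.\tag{2}$$
The profile $\tau^0=(\zeta,\dots,\zeta)$ satisfies (2).

Suppose $\tau^n$ satisfies (2), so that $D^n_i\le\theta_n$ for all $i$. Put $\theta_{n+1}=\min_iD^n_i$. Let $M^n_i\in\mathcal F_{\theta_{n+1}}$ be the event that $\theta_{n+1}<\theta_n$ and $i$ is the least index with $D^n_i=\theta_{n+1}$. On this event we say that $i$ *moves* at step $n$. Set $\tau^{n+1}_i=\theta_{n+1}$ on $M^n_i$, and $\tau^{n+1}_i=\tau^n_i$ elsewhere. This is a separated profile with minimum $\theta_{n+1}$.

To check (2) for $n+1$, fix $i$. Where another player moves, $U^{n+1,i}$ is constant from $\theta_{n+1}$ on, so (2) holds. On the complementary event, which lies in $\mathcal F_{\theta_{n+1}}$, we have $U^{n+1,i}=U^{n,i}$ and $D^n_i=\theta_{n+1}$. So (2) holds there too.

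Let $\tau_i$, $R_i$ and $\theta$ be the decreasing limits of $\tau^n_i$, $R^n_i$ and $\theta_n$. They are stopping times. Since $\theta_{n+1}\le D^n_i\le\theta_n$, we also have $D^n_i\downarrow\theta$.

**Step 2: on $\{\theta<\zeta\}$, almost surely only one player has $\tau_i=\theta$.** Suppose not. The indifference graph of $r_\theta$ is acyclic on $\{\theta<\zeta\}$, so every group contains a player who receives no arrow from that group. All singletons are safe there. Hence there are a fixed group $I$, a fixed $i\in I$, and an event $A\in\mathcal F_\theta$ of positive probability on which
$$\theta<\zeta,\qquad\{j:\tau_j=\theta\}=I,\qquad c:=\min_{j\in I\setminus\{i\}}r^i_\theta(j)-X^i_\theta>0.$$

On $A$, player $i$ moves infinitely often. Otherwise $\tau^n_i=\theta$ for some $n$. Nobody moves after that, so $\tau^n$ already has a tie before $\zeta$, which is impossible.

On $A$ we also have $R^n_i\downarrow\theta$, and for large $n$ the minimum $R^n_i$ is attained in $I\setminus\{i\}$. Right-continuity gives
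$$\liminf_n\big(H^{n,i}-X^i_{\theta_{n+1}}\big)\ge c\quad\text{on }A.\tag{3}$$
On the other hand,
$$X^i_{\theta_{n+1}}=Z^{n,i}_{\theta_{n+1}}\ge E[H^{n,i}\mid\mathcal F_{\theta_{n+1}}]\quad\text{on }M^n_i.\tag{4}$$

For $n\le m$, let
$$A_{n,m}=(A\cap M^n_i)\setminus\bigcup_{n<l\le m}M^l_i.$$
This is the part of $A$ on which the last move of $i$ up to step $m$ occurs at step $n$. It belongs to $\mathcal F_{\theta_{n+1}}$, because the times $\theta_l$ decrease. By (4), the variable
$$\Delta_m=\sum_{n=0}^m1_{A_{n,m}}\big(H^{n,i}-X^i_{\theta_{n+1}}\big)$$
satisfies $E\Delta_m\le0$.

Let $\alpha_m=R^n_i$ and $\beta_m=\theta_{n+1}$ on $A_{n,m}$, and let both equal $1$ outside $\bigcup_nA_{n,m}$. These are stopping times, and $|\Delta_m|\le\|r_{\alpha_m}\|+\|r_{\beta_m}\|$. So $(\Delta_m)$ is uniformly integrable. Since $i$ moves infinitely often on $A$, (3) gives $\liminf_m\Delta_m\ge c1_A$. Fatou's lemma yields $E[c1_A]\le0$, a contradiction.

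**Step 3: the equilibrium.** Let $\rho$ be the second smallest of $\tau_1,\dots,\tau_N$, counted with multiplicity. On $\{\theta<\zeta\}$, let $k$ be the unique player with $\tau_k=\theta$. There we have $\rho=R_k>\theta$. Define $\tau^*$ as follows.

- If $\theta<\zeta$, player $k$ stops at $\theta$.
- If $\rho<\zeta$, the least $\ell\ne k$ minimizing $r^k_\rho(\ell)$ stops at $\rho$.
- If $\rho=\zeta$, every member of $C$ not yet assigned a time stops at $\zeta$.
- All remaining players choose $1$.

These are stopping times, and $\min_{j\ne i}\tau^*_j=R_i$ for every $i$. Put
$$H^i=\begin{cases}r^i_\zeta(C)&\text{if }R_i=\zeta,\\ r^i_\theta(k)&\text{if }\theta<\zeta\text{ and }i\ne k,\\ r^k_\rho(\ell)&\text{if }\rho<\zeta\text{ and }i=k.\end{cases}$$
Then $H^i\le\liminf_nH^{n,i}$. In the first case, $H^{n,i}=H^i$ for all $n$. In the second, $H^{n,i}\to H^i$ by Step 2. In the third, the inequality follows from right-continuity and the choice of $\ell$.

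For any stopping time $\sigma$, stability of $C$ at $\zeta$ and of the singletons before $\zeta$ gives
$$g^i(\sigma,\tau^*_{-i})\le X^i_\sigma1_{\{\sigma<R_i\}}+H^i1_{\{\sigma\ge R_i\}}.$$
Let $\sigma'=\sigma$ on $\{\sigma<R_i\}$, and $\sigma'=1$ elsewhere. Then
$$U^{n,i}_{\sigma'}=X^i_\sigma1_{\{\sigma<R_i\}}+H^{n,i}1_{\{\sigma\ge R_i\}}.$$
Fatou's lemma and the optimality of $D^n_i$ give
$$J^i(\sigma,\tau^*_{-i})\le\liminf_nEU^{n,i}_{\sigma'}\le\limsup_nEU^{n,i}_{D^n_i}\le E\Big[\limsup_nU^{n,i}_{D^n_i}\Big].$$

It remains to check that $\limsup_nU^{n,i}_{D^n_i}\le g^i(\tau^*)$.

- If $\theta=\zeta$, both sides equal $r^i_\zeta(C)$.
- If $\theta<\zeta$ and $i=k$, then eventually $D^n_k<R_k$. So the left side is $X^k_\theta=g^k(\tau^*)$.
- If $\theta<\zeta$ and $i\ne k$, then $U^{n,i}_{D^n_i}$ is either $X^i_{D^n_i}$ or $H^{n,i}$. These converge to $X^i_\theta$ and $r^i_\theta(k)$, respectively. By safety, both limits are at most $r^i_\theta(k)=g^i(\tau^*)$.

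Thus $\tau^*$ is a Nash equilibrium. ∎

### Proof of Theorem 1(b)

If $K\subseteq\mathcal A$, let an $\mathcal F_0$-measurable stable group of $r_0$ stop at $0$, and let the others choose $1$. This is a Nash equilibrium. If $K\subseteq\mathcal B$, apply part (a).

Conversely, suppose that $a\in K\setminus\mathcal A$ and $b\in K\setminus\mathcal B$. After shifting, we may assume $a^i(i)=b^i(i)=0$ for all $i$. We construct a deterministic game, using the time interval $[-1,1]$ for convenience. Let $f_i$ be continuous functions with $f_i(t)=t$ for $t\le0$, to be specified later for $t>0$. Set
$$r^i_t(S)=\begin{cases}a^i(S)+f_i(t),&-1\le t<0,\\ b^i(S)+f_i(t),&0\le t<1,\end{cases}\qquad \xi^i=f_i(1).$$
This game is $K$-valued. It is regular because $X^i=f_i$.

Suppose a pure Nash equilibrium ends at time $t$ with stopping set $S$. Deviations by joining or leaving, by stopping earlier, and by waiting give three necessary conditions:

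- (N1) If $t<1$, then $S$ is stable for $r_t$.
- (N2) If $t>-1$, each player $i$ receives at least $\max_{s\le t}f_i(s)$.
- (N3) If $t<1$ and $S=\{j\}$, then $f_j\le f_j(t)$ on a right neighbourhood of $t$.

Since $a\notin\mathcal A$, conditions (N1) and (N3) exclude $t<0$. If $0\le t<1$, then (N1) and (N2) show that $S$ is firm for $b$. As $b\notin\mathcal B_1$, it is then a firm singleton $\{j\}$. As $b\notin\mathcal B_2$, one of the following two cases occurs.

*Case 1: some singleton $\{k\}$ is not firm for $b$.* For $s\ge0$, take $f_k(s)=-s$ and $f_i(s)=s$ for $i\ne k$. Condition (N2) excludes $t=1$. Then (N3) forces $j=k$, a contradiction.

*Case 2: the indifference graph of $b$ has a cycle $i_0\to\dots\to i_{m-1}\to i_0$ of $m\ge2$ distinct players.* Off the cycle, take $f_i(s)=s$. Let $\psi_n(s)$ be the distance from $s$ to the complement of $(2^{-n-1},2^{-n})$, and set
$$f_{i_p}(s)=\sum_{n\ge0,\ n\equiv p\ (\mathrm{mod}\ m)}\psi_n(s),\qquad 0\le s\le1.$$
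These functions are continuous and vanish at $0$ and $1$. Each takes positive values arbitrarily close to $0$, and at most one is nonzero at any $s\in[0,1]$.

Condition (N2) excludes $t=1$. By (N3), player $j$ is on the cycle and $t>0$. By (N2), $f_j(t)>0$. The successor $i$ of $j$ on the cycle therefore receives $b^i(j)+f_i(t)=0$, which violates (N2). ∎

### Proof of Corollary 2

Rescale the horizon to $1$. The terminal payoff is $\xi^i=Q^i_1$. The processes $Q^i$ of [4] need not be right-continuous, so we first replace $Q^i_t$ by $X^i_t$ for $t<1$. This gives a game in our sense, with payoffs $\hat J^i\le J^i$.

This game is regular. Indeed, let $\sigma_n\uparrow\sigma$. On the event that $\sigma_n<\sigma$ for all $n$, the time $\sigma$ coincides with a predictable time, so $X^i_{\sigma-}\le X^i_\sigma$ by (A1). By (A3), this inequality persists when the value at time $1$ is replaced by $\xi^i$. Off that event, $\sigma_n=\sigma$ eventually. Uniform integrability now gives regularity.

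The game is also $\mathcal B$-valued. All singletons are firm by (A3). If two players have $X^i_t=Y^i_t$, they form a firm group. Otherwise all arrows of the indifference graph point to the same player, so there is no cycle.

Let $\tau$ be a pure Nash equilibrium for $\hat J$. Given $\sigma$, let $\sigma'=\sigma$ on $\{\sigma<\min_{j\ne i}\tau_j\}$, and $\sigma'=1$ elsewhere. With $\sigma'$, player $i$ never ties for first before time $1$. Since $Q^i\le Y^i$,
$$J^i(\sigma,\tau_{-i})\le J^i(\sigma',\tau_{-i})=\hat J^i(\sigma',\tau_{-i})\le\hat J^i(\tau)\le J^i(\tau).$$
So $\tau$ is a Nash equilibrium of the original game. ∎

## 4. Proof of Theorem 3

Necessity is clear, because $\Gamma(a,w)$ is $K$-valued when $a\in K$. We prove sufficiency for both versions at once. In the pure version, all strategies below are pure. The letter $\sigma$ always denotes a stopping time.

Fix $\eta>0$. We construct a $15\eta$-equilibrium. The players wait until a time $\mu$ at which some player can be held near her stopping payoff. They then play an equilibrium of a constant game on a short interval, backed by a threat against that player.

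**Step 1: the time $\mu$.** Say that a profile $\pi$ *starts after* $\theta$ if, for all $j$ and all lottery values, $\pi_j>\theta$ on $\{\theta<1\}$ and $\pi_j=1$ on $\{\theta=1\}$. Let $\mathcal R_i$ be the set of stopping times $\theta$ for which some profile $\pi$ starting after $\theta$ satisfies
$$E[g^i(\sigma,\pi_{-i})\mid\mathcal F_\theta]\le X^i_\theta+\eta\quad\text{for all }\sigma\ge\theta.\tag{5}$$
We call $\pi$ a *witness* for $\theta$.

The set $\mathcal R_i$ contains the constant $1$. It is closed under minima: given witnesses for $\theta$ and $\theta'$, use the first on $\{\theta\le\theta'\}\in\mathcal F_{\theta\wedge\theta'}$ and the second elsewhere. Hence some sequence $\theta^n_i\in\mathcal R_i$ decreases to the stopping time $\mu_i=\operatorname{ess\,inf}\mathcal R_i$.

Put $\mu=\min_i\mu_i$, and let $k$ be the least index with $\mu_k=\mu$. This index is $\mathcal F_\mu$-measurable.

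**Step 2: the threat.** Put $\theta^n=\theta^n_k$, so that $\theta^n\downarrow\mu$. Paste the corresponding witnesses along the events $\{k=i\}$ to obtain a profile $\pi^n$. It starts after $\mu$. For $\sigma\ge\mu$, splitting according to whether $\sigma<\theta^n$ and using (5) gives
$$E[g^k(\sigma,\pi^n_{-k})\mid\mathcal F_\mu]\le E[X^k_{\sigma\wedge\theta^n}\mid\mathcal F_\mu]+\eta.\tag{6}$$

For any stopping times $\lambda_n\downarrow\mu$,
$$\sup_{\mu\le\sigma\le\lambda_n}E\|r_\sigma-r_\mu\|\longrightarrow0.\tag{7}$$
Indeed, for any choice of $\sigma_n\in[\mu,\lambda_n]$, we have $r_{\sigma_n}\to r_\mu$ almost surely, and hence in $L^1$.

By (6) and (7), we can fix $n$ such that
$$E\big[\kappa\,(g^k(\sigma,\pi^n_{-k})-X^k_\mu)\big]\le2\eta$$
for all $\sigma\ge\mu$ and all $\mathcal F_\mu$-measurable $\kappa$ with values in $[0,1]$.

For $h\in(0,1)$, put $\lambda=\mu+h(1-\mu)$ and $\pi_j=\pi^n_j\vee\lambda$. Since $\pi^n$ starts after $\mu$, we have $P(\pi\ne\pi^n)\to0$ as $h\downarrow0$. By uniform integrability and (7), we can fix $h$ so small that
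$$E\big[\kappa\,(g^k(\sigma,\pi_{-k})-X^k_\mu)\big]\le3\eta\quad\text{for all such }\sigma\text{ and }\kappa,\tag{8}$$
$$E\|r_\sigma-r_\mu\|\le\eta\quad\text{whenever }\mu\le\sigma\le\lambda.\tag{9}$$
Also fix $L>0$ such that
$$E(\|r_\sigma\|-L)^+\le\eta\quad\text{for all }\sigma.\tag{10}$$
By Fubini's theorem, (9) and (10) extend to stopping times that depend on the lotteries.

**Step 3: the constant game.** The set $K$ has a countable dense subset. So on $\{\mu<1\}$ we can choose an $\mathcal F_\mu$-measurable table $a\in K$, taking countably many values, with $\|a-r_\mu\|\le\eta$. Put
$$w^k=a^k(k)-\eta,\qquad w^i=L\quad(i\ne k).$$
For each value of $(a,k)$, choose $\delta\in(0,\eta]$ with $\delta(L+\|w\|)\le\eta^2$, and a $\delta$-equilibrium $s=(s_j)$ of $\Gamma(a,w)$. Let $v^i$ be its payoff to $i$, and let $p$ be the probability that all $s_j$ equal $1$. These quantities are $\mathcal F_\mu$-measurable, and $v^i$ is integrable on $\{\mu<1\}$.

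In $\Gamma(a,w)$, player $k$ may replace the value $1$ of $s_k$ by some $t<1$. As $t\uparrow1$, her gain tends to $p\eta$ by dominated convergence. So $p\eta\le\delta$, and therefore
$$p\,(L+\|w\|)\le\eta.\tag{11}$$

Define
$$\tau_j=\begin{cases}\mu+s_j(\lambda-\mu)&\text{if }\mu<1\text{ and }s_j<1,\\ \pi_j&\text{otherwise.}\end{cases}$$
Here player $j$ splits her lottery into two independent ones, one for $s_j$ and one for $\pi_j$. Since $(a,k,\lambda)$ is $\mathcal F_\mu$-measurable, $\tau_j$ is a strategy.

**Step 4: deviations $\sigma\ge\mu$.** Such deviations change nothing on $\{\mu=1\}$. Write $E'$ for the integral over $\{\mu<1\}$, and fix a player $i$.

First compare the play of $\tau$ with the play of $s$ in $\Gamma(a,w)$. If some $s_j<1$, the true game ends in $[\mu,\lambda)$ with the same stopping set as the constant game. By (9) and the choice of $a$, this case contributes an expected error of at most $2\eta$. If all $s_j=1$, the contribution is at most $2\eta$ by (10) and (11). Hence
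$$E'g^i(\tau)\ge E'v^i-4\eta.\tag{12}$$

Now let $\sigma\ge\mu$. On $\{\mu<1\}$, put $t=\min\{1,(\sigma-\mu)/(\lambda-\mu)\}$. This depends on $\omega$ but not on the lotteries. So for each $\omega$, the expected payoff to $i$ of $(t,s_{-i})$ in $\Gamma(a,w)$ is at most $v^i+\eta$.

We bound the expected excess of the true payoff $g^i(\sigma,\tau_{-i})$ over the payoff of $(t,s_{-i})$. Let
$$F=\{\mu<1,\ \sigma\ge\lambda,\ s_j=1\text{ for all }j\ne i\}.$$
On $\{\mu<1\}\setminus F$, the true game ends before $\lambda$ with the same stopping set as the constant game. As above, this contributes at most $2\eta$.

On $F$, the excess is $g^i(\sigma,\pi_{-i})-w^i$. By (10), the event $F\cap\{k\ne i\}$ contributes at most $\eta$.

For the event $F\cap\{k=i\}$, put
$$\kappa=P(\mu<1,\ k=i,\ s_j=1\text{ for all }j\ne i\mid\mathcal F_\mu).$$
The lotteries of $s$ are independent of $\mathcal F$ and of the lotteries of $\pi$. Also $w^k\ge X^k_\mu-2\eta$, and $g^k(\sigma,\pi_{-k})=X^k_\sigma$ on $\{\sigma<\lambda\}$. So this event contributes
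$$\begin{aligned}E\big[\kappa1_{\{\sigma\ge\lambda\}}(g^k(\sigma,\pi_{-k})-w^k)\big]&\le E\big[\kappa(g^k(\sigma,\pi_{-k})-X^k_\mu)\big]-E\big[\kappa1_{\{\sigma<\lambda\}}(X^k_\sigma-X^k_\mu)\big]+2\eta\\&\le6\eta,\end{aligned}$$
by (8) and (9).

Adding these bounds gives $E'g^i(\sigma,\tau_{-i})\le E'v^i+10\eta$. Together with (12), this yields
$$J^i(\sigma,\tau_{-i})\le J^i(\tau)+14\eta\quad\text{for all }\sigma\ge\mu.\tag{13}$$

**Step 5: arbitrary deviations.** Put
$$V=\operatorname*{ess\,sup}_{\sigma\ge\mu}E[g^i(\sigma,\tau_{-i})\mid\mathcal F_\mu].$$
By pasting, this family is directed upward. So $V$ is integrable, and (13) gives $EV\le J^i(\tau)+14\eta$.

Let $U_t=X^i_t1_{\{t<\mu\}}+V1_{\{t\ge\mu\}}$, with Snell envelope $Z$. Since all $\tau_j\ge\mu$,
$$E[g^i(\sigma,\tau_{-i})\mid\mathcal F_\mu]\le U_\sigma\quad\text{for every }\sigma.\tag{14}$$
Let $D=\inf\{t:Z_t\le U_t+\eta\}$. Since $Z_\mu=U_\mu$, we have $D\le\mu$. For $\sigma\ge D$, (14) and (1) give
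$$E[g^i(\sigma,\tau_{-i})\mid\mathcal F_D]\le Z_D\le X^i_D+\eta\quad\text{on }\{D<\mu\}.$$

Let $D'=D$ on $\{D<\mu\}$, and $D'=1$ elsewhere. The last inequality shows that $D'\in\mathcal R_i$. A witness is the profile equal to $\tau$ on $\{D<\mu\}$ and to $(1,\dots,1)$ elsewhere. Hence $D'\ge\mu_i\ge\mu$, which forces $D=\mu$ almost surely.

By (14) and (1), every $\sigma$ therefore satisfies
$$J^i(\sigma,\tau_{-i})\le EU_\sigma\le EV+\eta\le J^i(\tau)+15\eta.$$
Taking $\eta=\varepsilon/15$ completes the proof. ∎

## 5. Proof of Theorem 4

In the profiles below, players who are not mentioned never stop. Both kinds of solvability are invariant under shifts, because $w$ can be shifted too.

### Part (a)

Each condition gives an exact pure equilibrium of $\Gamma(a,w)$.

- Under (P1), a stable group stops at $0$.
- Under (P2), nobody stops if $w^j\ge a^j(j)$ for all $j$. Otherwise one player with $w^j<a^j(j)$ stops at $0$.
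- Under (P3), player $j$ stops at $0$ and the members of $S$ stop at $1/2$.

Conversely, suppose all three conditions fail. Choose an unstable singleton $\{k\}$. Put $w^k=a^k(k)-1$, and $w^j=a^j(j)+1$ for $j\ne k$. Consider any pure profile.

If nobody stops, player $k$ gains by stopping. If the first stopping set is unstable, somebody gains by joining or leaving it. Otherwise that set is a stable singleton $\{j\}$ with $j\ne k$. If no other player ever stops, $j$ gains by never stopping. If some do, let $S$ be the set of first stoppers among them. Since (P3) fails, $j$ gains either by joining $S$ or by never stopping.

All these gains belong to a finite set of positive numbers. So there is no pure $\varepsilon$-equilibrium for small $\varepsilon$.

### Part (c)

**(i)** If $w^j\ge a^j(j)$ for all $j$, nobody stops. Otherwise one player with $w^j<a^j(j)$ stops at a uniform time in $(0,1)$. Another player cannot tie with her with positive probability, and does not gain by preempting her. So this is an equilibrium.

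For (ii) and (iii) we use *quitting games*. These are played with a constant table at stages $1,2,\dots$, with payoff $0$ if nobody ever stops. A randomized profile amounts to independent random stages $m_i\in\{1,2,\dots\}\cup\{\infty\}$. A quitting game has a $\delta$-equilibrium for every $\delta>0$ in each of these cases:

- $a^i(i)=1$ and $a^i(S)\le1$ whenever $i\in S$ (Solan and Vieille [12]);
- there are three players (Solan [11]).

**(ii)** Shift so that $a^i(S)=1$ whenever $i\in S$, and fix $w$. Let $I$ be the set of players $i$ such that $w^i\le1$, or $a^i(S)\le1$ for some nonempty $S\not\ni i$. For a player outside $I$, never stopping is a best reply to everything. We may therefore assume $I\ne\emptyset$.

Let $\delta<1/2$. By [12], the quitting game among the players of $I$ has a $\delta$-equilibrium $(m_i)$. This is trivial if $|I|=1$. The probability that nobody quits is at most $\delta$, since a player may replace $\infty$ by an arbitrarily late stage. Choose $n$ with $P(m_i>n\text{ for all }i\in I)\le2\delta$. By independence, some $j\in I$ satisfies
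$$P(m_j>n)\le\beta:=(2\delta)^{1/N}.$$
Choose a nonempty $S\not\ni j$ with $a^j(S)\le1$. If there is none, take $S=\emptyset$; in that case $w^j\le1$.

In $\Gamma(a,w)$, let each $i\in I$ with $m_i\le n$ stop at time $m_i/(n+2)$. Let the members of $S$ not yet assigned a time stop at $(n+1)/(n+2)$.

For $i\in I$, the resulting payoff is within $O(\delta)$ of her payoff in the quitting game. A stopper always receives $1$. So a deviation to a time at most $n/(n+2)$ pays the same as quitting at the first stage scheduled at or after that time. For player $j$, any later deviation pays at most as much as quitting at stage $n+1$, by the choice of $S$. For $i\in I\setminus\{j\}$, the same bound holds up to $O(\beta)$. A player outside $I$ receives within $O(\delta)$ of her payoff from never stopping.

The profile is thus an $O(\beta)$-equilibrium, with a constant depending only on $a$ and $w$. Since $\beta\to0$ as $\delta\to0$, the table is solvable.

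**(iii)** Shift so that $w=0$. Take a $\delta$-equilibrium of the quitting game from [11], and play stage $m$ at time $1-2^{-m}$. Since $a^i(S)\ge a^i(i)$ for $i\in S$, stopping at any other time before $1$ is no better than stopping at the next stage. So this is a $\delta$-equilibrium of $\Gamma(a,0)$.

### Part (b)

If at least two players have $q_i\ge y_i$, the set of all such players is a stable group. If nobody has $q_i>y_i$, then (P2) holds. In both cases the table is purely solvable. It remains to treat the case
$$q_j>y_j,\qquad q_i<y_i\ \text{ for all }i\ne j.$$
Here no group is stable, and $\{j\}$ is the only stable singleton. By part (a), the table is purely solvable exactly when (P3) holds, that is, when $q_j\le x_j$. This proves the first assertion.

Suppose that $(*)$ fails in this remaining case. Then one of the following gives an equilibrium of $\Gamma(a,w)$.

- If $x_j\ge y_j$, player $j$ stops at $0$ and one other player stops uniformly on $(0,1)$.
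- If nobody has $x_i>y_i$, part (c)(i) applies.
- If exactly one player has $x_i>y_i$, she stops uniformly on $(0,1/2)$ and one other player stops uniformly on $(1/2,1)$.

In the first and third profiles, a deviation by the first stopper gives her a mixture of her $x$ and her $y$, which is at most her $x$. In the first profile, any other player $l$ can only change her payoff from $y_l$ to $q_l<y_l$. In the third, she can only obtain a mixture of $y_l$ and $x_l\le y_l$.

Finally, suppose that $(*)$ holds. Shift so that $y=0$, and take $w=0$. Assume that $\Gamma(a,0)$ has $\varepsilon_n$-equilibria with $\varepsilon_n\to0$. Let $p^n_i$ be the probability that $i$ stops at $0$, and put $c_n=\prod_i(1-p^n_i)$.

Consider a player $i$ with $x_i>0$. Then $i\ne j$, so $q_i<0$. Let $\alpha^n_i$ be the probability that she alone ends the game at a time in $(0,1)$. The event that nobody stops at $0$ contributes at most $x_i\alpha^n_i$ to her payoff. She may replace all positive values of her strategy by a fixed $t>0$. This changes nothing when somebody stops at $0$. Letting $t\downarrow0$ gives
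$$x_ic_n\le x_i\alpha^n_i+\varepsilon_n.$$
There are two such players $i$ and $i'$, and $\alpha^n_i+\alpha^n_{i'}\le c_n$. Hence $c_n\le\varepsilon_n(1/x_i+1/x_{i'})\to0$.

Pass to a subsequence along which $p^n\to p$. Then $p_l=1$ for some $l$. The payoff to any player $i$ from stopping at $0$ converges to
$$z_i=q_i+(x_i-q_i)\prod_{l\ne i}(1-p_l).$$
Her equilibrium payoff converges to $p_iz_i$, and never stopping pays $0$. So $p_iz_i\ge\max(z_i,0)$. Thus $z_i>0$ implies $p_i=1$, and $z_i<0$ implies $p_i=0$.

If $p_l=1$ for some $l\ne j$, then $z_j=q_j>0$. So $p_j=1$ in every case. For all $i\ne j$, it follows that $z_i=q_i<0$, and hence $p_i=0$. But then $z_j=x_j<0$, which gives $p_j=0$. This contradiction shows that the table is not solvable. ∎
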